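\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage[british]{babel}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\proj}{\mathrm{proj}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fpbar}{\overline{\FF_p}}
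\newcommand{\GQ}{\mathrm{G}_\QQ}

\begin{document}

\title{Non-liftable weight one forms from a single branch point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arias-de-Reyna, Legrand and Wiese on infinite Galois families of non-liftable weight one eigenforms in characteristics $3$, $5$, $7$ and $11$. The required behaviour at $p$ and at infinity is read off from the ramification index of one branch point, in the same way for all four primes. The method also covers characteristic $13$.

MSC Classification: 11F80, 11F11, 12F12, 12E25.
\end{abstract}

\section{Introduction} \label{sec:intro}

In weight one, Katz modular forms over $\Fpbar$ can have Galois representations whose image is too large to come from characteristic zero. Arias-de-Reyna, Legrand and Wiese \cite{ALW19} showed that, for some small primes $p$, such forms occur in infinite families governed by one extension of $\QQ(T)$. The purpose of this article is to simplify their proof. We need only the following case of their notion of Galois family (see \S\ref{sec:bas} for the notation).

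\vspace{2mm}

\noindent
{\bf Definition A.} {\it Let $G \subset \PGL_2(\Fpbar)$ be finite. Normalised Hecke eigenforms $(f_i)_{i \in I}$ form a {\rm regular $1$-parameter projective $G$-Galois family} if every $\rho_{f_i}^\proj$ has image conjugate to $G$ and all the fields $K_{f_i}^\proj$ are specialisations, at rational numbers, of one $\QQ$-regular Galois extension $E/\QQ(T)$ of group $G$. We call the family {\rm infinite} if infinitely many distinct fields $K_{f_i}^\proj$ occur.}

\vspace{2mm}

Here is Theorem B of \cite{ALW19}, in the sharper form given by Corollaries 5.2 and 5.4 of that paper.

\vspace{2mm}

\noindent
{\bf Theorem B.} {\it Let $(p,G)$ be one of the pairs
$$(3,\PSL_2(\FF_9)), \quad (5,\PGL_2(\FF_5)), \quad (7,\PSL_2(\FF_7)), \quad (11,\PSL_2(\FF_{11})).$$
Then there is an infinite regular $1$-parameter projective $G$-Galois family of weight one Katz eigenforms over $\Fpbar$, none of which lifts to a holomorphic weight one eigenform of any level.}

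\vspace{2mm}

As in \cite[Theorem 5.1]{ALW19}, Serre's Modularity Conjecture reduces the problem to finding specialisations of group $G$ which are totally imaginary and unramified at $p$. It is this second step that we simplify. For $p \in \{5,7,11\}$, the original proof keeps the specialisation point away from all branch points modulo $p$. It needs Beckmann's theorem \cite{Bec91}, a count of residue classes, and discriminant computations (one of them by computer) to rule out vertical ramification. The infinite place is treated by a theorem of D\`ebes and Fried \cite{DF90} or by Rolle's theorem, depending on $p$. For $p=3$ the count fails, and a result on $A_n$-extensions with a prescribed specialisation \cite[Theorem 3]{KM01} is used instead.

We choose the specialisation point {\em close to} one branch point, which makes all these tools unnecessary. Let $e$ be the ramification index there. If the inertia group is its own centraliser in $G$, then the Puiseux expansions at that point require no new constants beyond the $e$-th roots of unity. Evaluating them $p$-adically gives fields unramified at $p$ when $p \nmid e$. Evaluating them over $\CC$ gives imaginary fields when $e \geq 3$. This criterion is proved in \S\ref{sec:crit}. Theorem B follows in \S\ref{ssec:small}, with $e=4,4,3,6$.

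For $p=7$ and $p=11$, that proof quotes the Galois groups of two published polynomials, both of which also appear in \cite{ALW19}. In \S\ref{ssec:rigid}, which is not needed for Theorem B, we treat these primes again by the rigidity method, without quoting any polynomial. The same argument settles $p=13$, the first odd prime left open in \cite[\S5]{ALW19}:

\vspace{2mm}

\noindent
{\bf Theorem C.} {\it The conclusion of Theorem B also holds for $p \in \{7,11,13\}$ and $G=\PGL_2(\FF_p)$.}

\vspace{2mm}

The closest earlier work on specialising near a branch point is that of Beckmann \cite{Bec91} and of K\"onig, Legrand and Neftin \cite{KLN19}. In particular, the description of the completion at a branch point and Eisenstein's theorem on algebraic power series are central to \cite{KLN19}. The main results there hold outside a finite set of exceptional primes, whereas our prime is fixed and divides $|G|$. The centraliser condition is what gives control at this prime. The effect of a real branch point on real fibres is classical (cf.~\cite{DF90} and \cite[\S8.4]{Ser92}).

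\section{Basics} \label{sec:bas}

This section states the general theorems used for Theorem B and derives two known consequences. Throughout, $p$ is an odd prime, $\GQ=\Gal(\Qbar/\QQ)$, and representations are continuous.

\subsection{Galois representations and modular forms}

For a normalised Katz eigenform $f=\sum a_n(f)q^n$ over $\Fpbar$, let $\rho_f : \GQ \to \GL_2(\Fpbar)$ be the semi-simple representation with $\tr \rho_f(\Frob_\ell)=a_\ell(f)$ for almost all primes $\ell$. We write $\rho_f^\proj$ for its projectivisation and $K_f^\proj$ for the fixed field of $\ker \rho_f^\proj$. A {\em lift} of $f$ is a normalised holomorphic eigenform $g$ of weight one and any level such that, for some homomorphism $\overline{\ZZ} \to \Fpbar$, almost every $a_\ell(g)$ maps to $a_\ell(f)$.

\begin{thm} \label{thm:mod}
{\rm (1)} Every homomorphism $\GQ \to \PGL_2(\Fpbar)$ lifts to $\GL_2(\Fpbar)$.

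\noindent
{\rm (2)} Every odd irreducible $\rho : \GQ \to \GL_2(\Fpbar)$ which is unramified at $p$ is isomorphic to $\rho_f$ for a normalised Katz eigenform $f$ of weight one and level prime to $p$.

\noindent
{\rm (3)} For every normalised holomorphic eigenform $g$ of weight one, there is a representation $\GQ \to \GL_2(\CC)$ with finite image and with trace $a_\ell(g)$ at $\Frob_\ell$ for almost all $\ell$.
\end{thm}

Part (1) is due to Tate (see \cite[\S6]{Ser77} and \cite[\S4]{Que95}). Part (2) is Serre's conjecture \cite{KW09, Kis09} together with \cite[Theorem 4.5]{Edi92}, whose exceptional case is covered for odd $p$ by \cite{CV92}. Part (3) is \cite[th\'eor\`eme 4.1]{DS74}. The next argument follows the proof of \cite[Theorem 5.1]{ALW19}.

\begin{prop} \label{prop:mod}
Let $G \subset \PGL_2(\Fpbar)$ be a finite non-solvable group with $|G|>60$. Let $F/\QQ$ be a Galois extension of group $G$ which is totally imaginary and unramified at $p$. Then $F=K_f^\proj$ for a normalised Katz eigenform $f$ of weight one which has no lift and whose projective image is conjugate to $G$.
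\end{prop}

\begin{proof}
Let $\rho$ be a linear lift of $\GQ \twoheadrightarrow \Gal(F/\QQ) \cong G$. The inertia group at $p$ acts through a scalar character $\psi$. This character is tame and invariant under Frobenius, so $\psi^p=\psi$ and $\psi$ is a power of the mod $p$ cyclotomic character. After a twist, $\rho$ is therefore unramified at $p$. It is irreducible because $G$ is not solvable, and odd because complex conjugation maps to a non-scalar involution. Theorem \ref{thm:mod}(2) provides $f$.

Suppose $f$ has a lift $g$, and reduce the Artin representation of $g$ modulo $p$. By Chebotarev's theorem, the reduction has the same traces as $\rho$. As $p$ is odd, it has the same characteristic polynomials, so it is isomorphic to $\rho$ by the Brauer--Nesbitt theorem. Hence $G$ is a quotient of a finite subgroup of $\PGL_2(\CC)$. Such a subgroup is solvable or isomorphic to $A_5$, a contradiction.
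\end{proof}

\subsection{Function field extensions}

Let $E/\QQ(T)$ be a Galois extension of finite group $G$ which is {\em $\QQ$-regular}, meaning that $E \cap \Qbar=\QQ$. Write $E$ as the splitting field of a monic separable $P(T,Y) \in \QQ[T][Y]$. If $t \in \QQ$ and $P(t,Y)$ is separable, the {\em specialisation} $E_t$ is the splitting field of $P(t,Y)$ over $\QQ$, and its Galois group embeds into $G$. A {\em branch point of index $e$} is a point $\theta \in \PP^1(\Qbar)$ at which $E\Qbar/\Qbar(T)$ has ramification index $e>1$. Conjugate points have the same index. We set $\QQ(\infty)=\QQ$ and write $\mu_e$ for the group of $e$-th roots of unity.

We use three textbook facts, for which see \cite[Chapter IV]{Ser79}, \cite[Chapter 2]{Art67} and \cite[Chapter 9]{Lan83}, respectively. The third is Hilbert's irreducibility theorem.

\begin{thm} \label{thm:ff}
{\rm (1)} Let $K$ be a field of characteristic zero and $L/K((s))$ a finite Galois extension, with group $D$ and inertia group $I$ of order $e$. Then $I$, with $D$ acting by conjugation, is isomorphic to $\mu_e$, with $D$ acting through the residue field. If $D=I$, then $L=K((z))$ with $s=cz^e$ for some $c \in K^\times$.

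\noindent
{\rm (2)} Let $K$ be $\CC$ or a finite extension of $\QQ_p$. A series in $K[[z]]$ which is algebraic over $K(z)$ has positive radius of convergence.

\noindent
{\rm (3)} Let $M$ be a number field and $Q(S,Y) \in M(S)[Y]$ monic and separable. For infinitely many $m \in \ZZ$, the polynomial $Q(m,Y)$ is defined, is separable, and has the same Galois group over $M$ as $Q$ has over $M(S)$.
\end{thm}

It is well known that (3) is compatible with local conditions (cf.~\cite[Proposition 2.1]{PV05}). A change of variable gives the version we need.

\begin{lem} \label{lem:hilb}
Let $\Omega_\infty \subset \RR$ and $\Omega_p \subset \QQ_p$ be non-empty open sets. Then infinitely many distinct fields $E_t$ of group $G$ arise from rational numbers $t$ which lie in both sets and make $P(t,Y)$ separable.
\end{lem}

\begin{proof}
As $\QQ$ is dense in $\RR \times \QQ_p$, some $t_0 \in \QQ$ lies in both sets. Choose $N$ with $t_0+p^N\ZZ_p \subset \Omega_p$ and put $t(S)=t_0+p^N/(1+pS)$. Then $t(m)$ lies in both sets for all but finitely many $m \in \ZZ$. Let $M$ be any number field. By regularity, $P(t(S),Y)$ has group $G$ over $M(S)$. Theorem \ref{thm:ff}(3) thus gives an admissible $t=t(m)$ with $\Gal(E_tM/M) \cong G$. Then $\Gal(E_t/\QQ) \cong G$ and $E_t \cap M=\QQ$. For $G \neq 1$, which we assume throughout, taking for $M$ the compositum of the fields already found yields a new one.
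\end{proof}

\section{A criterion in terms of one branch point} \label{sec:crit}

Given $p$ and a finite subgroup $G \subset \PGL_2(\Fpbar)$, we refer to the conclusion of Theorem B as Statement~($*$).

\begin{thm} \label{thm:crit}
Suppose $G$ is non-solvable and $|G|>60$. Then Statement {\rm ($*$)} holds as soon as some $\QQ$-regular Galois extension $E/\QQ(T)$ of group $G$ has a branch point $\theta$ of index $e$ with these properties:

\vspace{0.5mm}

\noindent
{\rm (1)} the field $\QQ(\theta)$ embeds into $\RR$ and into $\QQ_p$,

\noindent
{\rm (2)} $e \geq 3$ and $p \nmid e$,

\noindent
{\rm (3)} every cyclic subgroup of $G$ of order $e$ is its own centraliser.
\end{thm}

Replacing $T$ by $1/T$ if necessary, we assume $\theta \neq \infty$, and we choose $P(T,Y)$ as in \S\ref{sec:bas}. Both local conditions come from the following expansion.

\begin{lem} \label{lem:puiseux}
Let $K$ be an extension field of $\QQ(\theta)$ containing a primitive $e$-th root of unity $\zeta$. Under condition {\rm (3)}, there are $c \in K^\times$ and $y_1, \dots, y_n \in K[[z]]$ such that
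$$P(\theta+cz^e,Y)=\prod_{i=1}^n \bigl(Y-y_i(z)\bigr).$$
The substitution $z \mapsto \zeta z$ induces a permutation of the $y_i$ of order $e$.
\end{lem}

\begin{proof}
Let $L$ be the splitting field of $P(\theta+s,Y)$ over $K((s))$. Its Galois group $D$ is a subgroup of $G$, and its inertia group $I$ is cyclic of order $e$. Since $\mu_e \subset K$, Theorem \ref{thm:ff}(1) shows that $D$ centralises $I$. Hence $D=I$ by (3), and $L=K((z))$ with $s=cz^e$. The roots lie in $K[[z]]$ because $P$ is monic. Finally, $z \mapsto \zeta z$ generates $D$, which acts faithfully on the roots.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
First, view $\theta$ as an element of $\QQ_p$ and apply the lemma to $K=\QQ_p(\mu_e)$. Let $v$ be the valuation with $v(p)=1$. As $p \nmid e$, the field $K$ is unramified over $\QQ_p$, so $v(c) \in \ZZ$. By Theorem \ref{thm:ff}(2), there is an integer $r$ such that all $y_i$ converge for $v(z) \geq r$. The set
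$$\Omega_p=\{t \in \QQ_p \, : \, v(t-\theta)=v(c)+er\}$$
is open and non-empty. Each $t \in \Omega_p$ can be written $t=\theta+c(p^rw)^e$, where $w$ is an $e$-th root of a unit of $K$. The roots $y_i(p^rw)$ of $P(t,Y)$ then lie in $K(w)$, which is unramified over $\QQ_p$.

Next, view $\theta$ as a real number and apply the lemma to $K=\CC$. After rescaling $z$, we have $c=1$. Suppose all $y_i(z)$ have real coefficients. Then so do all $y_i(\zeta z)$, whence $\zeta^k=\pm 1$ for every exponent $k$ occurring in some $y_i$. So $z \mapsto \zeta^2z$ fixes every $y_i$, contrary to $e \geq 3$. Therefore the imaginary parts of the coefficients of some $y_i$ form a non-zero convergent power series, and $y_i(z) \notin \RR$ for all small $z>0$. Thus $P(t,Y)$ has a non-real root for every $t$ in some interval $\Omega_\infty=(\theta,\theta+\varepsilon)$.

Lemma \ref{lem:hilb} now gives infinitely many fields $E_t$ of group $G$ which are unramified at $p$ and not totally real. Being Galois over $\QQ$, they are totally imaginary. Proposition \ref{prop:mod} attaches to each of them the required eigenform.
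\end{proof}

\begin{rem} \label{rem:torus}
Let $q$ be a power of $p$ and let $e \geq 3$. Conditions {\rm (2)} and {\rm (3)} hold if $G=\PGL_2(\FF_q)$ and $e=q \pm 1$, or if $G=\PSL_2(\FF_q)$ and $e=(q \pm 1)/2$.

{\rm Indeed, an element of order $e$ is diagonalisable over $\Fpbar$ with eigenvalue ratio different from $\pm 1$, so its centraliser in $\PGL_2(\Fpbar)$ is isomorphic to $\Fpbar^{\times}$. Its centraliser in $G$ is then cyclic of order prime to $p$. That order divides $q-1$ or $q+1$ (resp., half of one of them) and is a multiple of $e$, so it equals $e$.}
\end{rem}

\section{Explicit examples} \label{sec:ex}

\subsection{The primes $3$, $5$, $7$ and $11$} \label{ssec:small}

By Theorem \ref{thm:crit} and Remark \ref{rem:torus}, Theorem B only requires $\QQ$-regular extensions with the four given groups, having a rational branch point of index $4$, $4$, $3$ and $6$, respectively.

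We start from Galois closures $E$ of extensions $\QQ(Y)/\QQ(T)$, where $T=\varphi(Y)$ is a rational function. The geometric group $\Gal(E\Qbar/\Qbar(T))$ is a transitive normal subgroup of $\Gal(E/\QQ(T))$, and the two coincide exactly when $E/\QQ(T)$ is $\QQ$-regular. The cycle type of an inertia generator at $\theta$ is the list of multiplicities in the fibre $\varphi^{-1}(\theta)$.

\begin{cor} \label{cor:5711}
Statement {\rm ($*$)} holds for $(5,\PGL_2(\FF_5))$, $(7,\PSL_2(\FF_7))$ and $(11,\PSL_2(\FF_{11}))$.
\end{cor}

\begin{proof}
For $p=5$, take $\varphi=Y^4(Y-1)$, as in \cite[\S4.4]{Ser92} and \cite{ALW19}. The pole gives a $5$-cycle and the critical point $4/5$ a transposition, so the geometric group is $S_5 \cong \PGL_2(\FF_5)$. The branch point $0$ has index $4$.

For $p=7$ and $p=11$, put
\begin{align*}
A_7&=Y^7+Y^6+Y^5-2Y^3-5Y^2-2Y+1,\\
A_{11}&=Y^{11}-3Y^{10}+7Y^9-25Y^8+46Y^7-36Y^6+60Y^4-121Y^3+140Y^2-95Y+27.
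\end{align*}
Over $\QQ(T)$, the polynomial $A_7+TY^3(Y+1)$ has group $\PSL_2(\FF_7)$ (see \cite{LaM80, LSY12}), and $A_{11}+TY^2(Y-1)^3$ has group $\PSL_2(\FF_{11})$ (see \cite[page 497]{MM18}). These groups are simple, so both extensions are $\QQ$-regular. None of the values $A_7(0)=1$, $A_7(-1)=-1$, $A_{11}(0)=27$, $A_{11}(1)=1$ vanishes. Hence $T$, as a function of $Y$, has poles of orders $3,3,1$ and $6,3,2$, respectively. The branch point $\infty$ therefore has index $3$ in the first case and $6$ in the second.
\end{proof}

For $p=3$, we use Hilbert's device of passing from a symmetric group to the alternating group through a conic (cf.~\cite[\S4.5]{Ser92}).

\begin{cor} \label{cor:3}
Statement {\rm ($*$)} holds for $(3,\PSL_2(\FF_9))$.
\end{cor}

\begin{proof}
Let $E$ be the splitting field over $\QQ(U)$ of $F(Y)=(Y-1)^4(Y+1)^2-UY$, which corresponds to $\varphi=(Y-1)^4(Y+1)^2/Y$. We have
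$$YF'-F=Y^2\varphi'=(Y-1)^3(Y+1)(5Y^2+2Y+1).$$
The last factor has roots $\gamma=(-1+2i)/5$ and $\overline{\gamma}$. Their critical values $u=\varphi(\gamma)=-2^8(41+38i)/5^5$ and $\overline{u}$ are distinct. So the inertia generators at $\infty$, $u$ and $0$ are a $5$-cycle, a transposition and an element of type $(4,2)$. A transitive subgroup of $S_6$ with a $5$-cycle is doubly transitive, so it contains all transpositions if it contains one. Thus $E/\QQ(U)$ is $\QQ$-regular of group $S_6$.

The product of the roots of $F$ is $1$. Multiplying the displayed identity over these roots shows that the discriminant of $F$ is
$$-F(1)^3F(-1) \cdot 5^6F(\gamma)F(\overline{\gamma})=U^4 \cdot 5^5(U-u)(U-\overline{u})=U^4\,(5^5U^2+41 \cdot 2^9U+2^{16}).$$
The fixed field of $A_6$ is therefore $\QQ(U,V)$, with $V^2=5^5U^2+41 \cdot 2^9U+2^{16}$. Setting $V=2^8+TU$ gives
$$U=\frac{2^9(41-T)}{T^2-5^5},$$
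so this field is $\QQ(T)$. Hence $E/\QQ(T)$ is $\QQ$-regular of group $A_6 \cong \PSL_2(\FF_9)$. Since $U$ has a simple zero at $T=41$, that point is a branch point of index $4$.
\end{proof}

This completes the proof of Theorem B.

\subsection{Rigid triples and the prime $13$} \label{ssec:rigid}

Theorem \ref{thm:crit} needs no equation for $E$, so it can be combined directly with the rigidity criterion, which we state next (see \cite[Chapter 3]{Vol96} or \cite[\S8.2]{Ser92}). Let $\chi : \GQ \to \widehat{\ZZ}^\times$ be the cyclotomic character.

\begin{thm} \label{thm:rigid}
Let $G$ be a finite group with trivial centre and $C_1,C_2,C_3$ non-trivial conjugacy classes. Suppose the triples in $C_1 \times C_2 \times C_3$ which generate $G$ and have product $1$ form exactly one orbit under conjugation. Let $\{\theta_1,\theta_2,\theta_3\} \subset \PP^1(\Qbar)$ be a $\GQ$-stable set of three points such that $C_i=C_j^{\chi(\sigma)}$ whenever $\sigma \in \GQ$ maps $\theta_i$ to $\theta_j$. Then there is a $\QQ$-regular Galois extension of $\QQ(T)$ of group $G$ with branch points $\theta_1,\theta_2,\theta_3$, whose inertia groups at $\theta_i$ are generated by elements of $C_i$.
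\end{thm}

The matrix computation below is of the standard kind underlying Belyi's rigidity criterion.

\begin{proof}[Proof of Theorem C]
Let $G=\PGL_2(\FF_p)$ and choose $a,b,n,d$ as follows:
$$\begin{array}{c|cccc}
p & a & b & n & d\\ \hline
7 & 3 & 3 & 2 & 1\\
11 & 2 & 8 & 2 & 5\\
13 & 2 & 6 & 3 & 3
\end{array}$$
In each row, the generators of $\FF_p^\times$ are $a^{\pm 1}$ and $b^{\pm 1}$, and $\QQ(\sqrt{d})$ is the maximal real subfield of $\QQ(\mu_{p-1})$. Let $C_1$ and $C_2$ be the classes of $\diag(a,1)$ and $\diag(b,1)$ in $G$.

First, we show that, up to conjugation, exactly one pair $(g_1,g_2) \in C_1 \times C_2$ has product of order $n$ and no common fixed point on $\PP^1(\Fpbar)$. Any pair in $C_1 \times C_2$ is conjugate to one represented by
$$A=\begin{pmatrix} a & 0\\ 0 & 1 \end{pmatrix}, \qquad
B=\begin{pmatrix} x & y\\ y' & b+1-x \end{pmatrix}, \qquad yy'=-(x-1)(x-b).$$
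There is no common fixed point if and only if $yy' \neq 0$, that is, $x \notin \{1,b\}$. In that case, conjugation by a diagonal matrix makes $y=1$, so $x$ determines the pair up to conjugation. The matrix $AB$ has determinant $ab$ and trace $\tau=(a-1)x+b+1$. Its image in $G$ has order $2$ if and only if $\tau=0$, and order $3$ if and only if $\tau^2=ab$. This gives $x=5$ for $p=7$, $x=2$ for $p=11$, and $x \in \{1,11\}$ for $p=13$. In each case, exactly one solution lies outside $\{1,b\}$.

Next, this pair generates $G$. By Dickson's classification (see \cite[\S2]{Ser72}), a subgroup of $G$ with no fixed point on $\PP^1(\Fpbar)$ is dihedral, is one of $A_4$, $S_4$, $A_5$, or contains $\PSL_2(\FF_p)$. The elements $g_1$ and $g_2$ have order $p-1 \geq 6$ and do not commute, as $B$ is not diagonal. This leaves only the last case, and $\det A$ is not a square. So the first hypothesis of Theorem \ref{thm:rigid} holds with $C_3$ the class of $(g_1g_2)^{-1}$.

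Finally, take $(\theta_1,\theta_2,\theta_3)=(\sqrt{d},-\sqrt{d},\infty)$ and let $\sigma \in \GQ$. If $\chi(\sigma) \equiv \pm 1 \pmod{p-1}$, then $\sigma$ fixes $\theta_1$ and $\theta_2$, and raising to the power $\chi(\sigma)$ fixes $C_1$ and $C_2$. Otherwise, the two points are exchanged and so are the two classes. The class $C_3$ is always fixed, since $n \leq 3$ and every element of $G$ is conjugate to its inverse. Theorem \ref{thm:rigid} yields a $\QQ$-regular extension of group $G$ in which $\sqrt{d}$ is a branch point of index $p-1$. The field $\QQ(\sqrt{d})$ is real, and it embeds into $\QQ_p$ because $\mu_{p-1} \subset \QQ_p$. Theorem \ref{thm:crit} and Remark \ref{rem:torus} give Statement ($*$).
\end{proof}

This construction stops at $13$. For $p \geq 17$, the elements of order $p-1$ in $\PGL_2(\FF_p)$ form at least three classes, which $\GQ$ permutes transitively through $\chi$. If one of them occurs at a branch point, they all do. As they lie outside $\PSL_2(\FF_p)$, no three such elements have product $1$, so at least four branch points would be needed.

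\begin{thebibliography}{ALW19}

\bibitem[ALW19]{ALW19} S.~Arias-de-Reyna, F.~Legrand and G.~Wiese. Galois families of modular forms and application to weight one. arXiv:1909.04736, 2019.

\bibitem[Art67]{Art67} E.~Artin. {\em Algebraic numbers and algebraic functions}. Gordon and Breach, 1967.

\bibitem[Bec91]{Bec91} S.~Beckmann. On extensions of number fields obtained by specializing branched coverings. {\em J. Reine Angew. Math.}, 419:27--53, 1991.

\bibitem[CV92]{CV92} R.~F. Coleman and J.~F. Voloch. Companion forms and Kodaira--Spencer theory. {\em Invent. Math.}, 110:263--281, 1992.

\bibitem[DF90]{DF90} P.~D\`ebes and M.~D. Fried. Rigidity and real residue class fields. {\em Acta Arith.}, 56:291--323, 1990.

\bibitem[DS74]{DS74} P.~Deligne and J.-P. Serre. Formes modulaires de poids $1$. {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 7:507--530, 1974.

\bibitem[Edi92]{Edi92} B.~Edixhoven. The weight in Serre's conjectures on modular forms. {\em Invent. Math.}, 109:563--594, 1992.

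\bibitem[Kis09]{Kis09} M.~Kisin. Modularity of $2$-adic Barsotti--Tate representations. {\em Invent. Math.}, 178:587--634, 2009.

\bibitem[KLN19]{KLN19} J.~K\"onig, F.~Legrand and D.~Neftin. On the local behaviour of specializations of function field extensions. {\em Int. Math. Res. Not.}, 2019. arXiv:1709.03094.

\bibitem[KM01]{KM01} J.~Kl\"uners and G.~Malle. A database for field extensions of the rationals. {\em LMS J. Comput. Math.}, 4:182--196, 2001.

\bibitem[KW09]{KW09} C.~Khare and J.-P. Wintenberger. Serre's modularity conjecture (I), (II). {\em Invent. Math.}, 178:485--586, 2009.

\bibitem[LaM80]{LaM80} S.~E. LaMacchia. Polynomials with Galois group $\PSL(2,7)$. {\em Comm. Algebra}, 8:983--992, 1980.

\bibitem[Lan83]{Lan83} S.~Lang. {\em Fundamentals of Diophantine geometry}. Springer, 1983.

\bibitem[LSY12]{LSY12} M.~J. Lavallee, B.~K. Spearman and Q.~Yang. $\PSL(2,7)$ septimic fields with a power basis. {\em J. Th\'eor. Nombres Bordeaux}, 24:369--375, 2012.

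\bibitem[MM18]{MM18} G.~Malle and B.~H. Matzat. {\em Inverse Galois theory}. Springer, second edition, 2018.

\bibitem[PV05]{PV05} B.~Plans and N.~Vila. Galois covers of $\PP^1$ over $\QQ$ with prescribed local or global behavior by specialization. {\em J. Th\'eor. Nombres Bordeaux}, 17:271--282, 2005.

\bibitem[Que95]{Que95} J.~Quer. Liftings of projective $2$-dimensional Galois representations and embedding problems. {\em J. Algebra}, 171:541--566, 1995.

\bibitem[Ser72]{Ser72} J.-P. Serre. Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques. {\em Invent. Math.}, 15:259--331, 1972.

\bibitem[Ser77]{Ser77} J.-P. Serre. Modular forms of weight one and Galois representations. In {\em Algebraic number fields (Durham, 1975)}, pages 193--268. Academic Press, 1977.

\bibitem[Ser79]{Ser79} J.-P. Serre. {\em Local fields}. Springer, 1979.

\bibitem[Ser92]{Ser92} J.-P. Serre. {\em Topics in Galois theory}. Jones and Bartlett, 1992.

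\bibitem[V\"ol96]{Vol96} H.~V\"olklein. {\em Groups as Galois groups}. Cambridge University Press, 1996.

\end{thebibliography}

\end{document}
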